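\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dimH}{\dim_{\mathrm H}}

\title[A short proof of the quartic Salem dimension drop]
{A short proof of the dimension drop for\\
quartic Salem Bernoulli convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A80; Secondary 11R06, 94A17}
\keywords{Bernoulli convolution, Salem number, Hausdorff dimension,
Shannon entropy, Pinsker's inequality}

\begin{document}

\begin{abstract}
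Cheng, Fang, Ma, and Zhang showed that the equal-weight Bernoulli
convolution attached to any quartic Salem number has Hausdorff
dimension below one. We give a short proof. To a finite Bernoulli sum
we add an independent copy, one sign at a time. By Pinsker's
inequality, a single large Fourier coefficient forces every sign to
raise the entropy. The algebraic norm caps the entropy at the end, so
it must have been deficient at the start. The Fourier coefficient comes
from known multipliers, which we estimate by the triangle inequality
along return times fixed in advance. No computation is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

This note gives a simpler proof of the main theorem of~\cite{CFMZ2}.
Given $\beta>1$ and independent fair signs $\varepsilon_j\in\{-1,1\}$,
the Bernoulli convolution $\nu=\nu_{\beta^{-1}}$ is the law of
$W=\sum_{j\ge0}\varepsilon_j\beta^{-j}$. Its Fourier transform is
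\begin{equation}\label{eq:product}
 \widehat\nu(t)=\E e^{itW}=\prod_{j\le0}\cos(t\beta^{j}).
\end{equation}
A \emph{quartic Salem number} is an algebraic integer $\beta>1$ of
degree four with conjugates $\beta,\beta^{-1},\zeta,\bar\zeta$, where
$|\zeta|=1$. Two such numbers lie in the interval $(1,2)$, where the
pieces of $\nu$ overlap.

Several recent papers treat these two parameters. The
preprint~\cite[Section~5]{OpenAI} proves that $\nu$ is singular.
Cheng, Fang, Ma, and Zhang proved that its correlation dimension is
below one~\cite{CFMZ1}, and then that its Hausdorff dimension is
too~\cite{CFMZ2}. In~\cite{CFMZ3} they made the latter bound uniform
over biased signs. The classical model is the Pisot case, in which
Erd\H{o}s~\cite{Erdos} showed that $\widehat\nu$ does not decay and
Garsia~\cite{Garsia63} derived an entropy deficit from singularity.

As in~\cite{CFMZ2}, $\dimH\nu$ denotes the infimum of the Hausdorff
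dimensions of the Borel sets of full $\nu$-measure.

\begin{theorem}[{\cite[Theorem~1.1]{CFMZ2}}]\label{thm:main}
If $\beta$ is a quartic Salem number, then $\dimH\nu_{\beta^{-1}}<1$.
\end{theorem}

The proof below handles all quartic Salem numbers at once and quotes
only textbook facts. It also yields the uniformity in the bias
(Remark~\ref{rem:bias}). The computer-assisted numerical bounds for
$1-\dimH\nu$ in~\cite{CFMZ2,CFMZ3} are separate results, which we do
not reprove.

\subsection{The entropy increment and the proof}

Let $H(\cdot)$ denote Shannon entropy, with natural logarithms, and put
\[
 X_N=\sum_{j=0}^{N-1}\varepsilon_j\beta^{-j},\qquad
 H_N=H(X_N),\qquad R=\sum_{j\ge0}\beta^{-j}.
\]
We keep the overall plan of~\cite{CFMZ2}, which is to deduce
$H_N<N\log\beta$ for one $N$ from a Fourier lower bound.

The main change is in this deduction. In~\cite{CFMZ2,CFMZ3} it rests on
a Riesz product over a list of separated frequencies. In
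\cite[Lemma~2.1]{CFMZ2} one bounds the integral of the product and the
Lipschitz constant of its logarithm, estimates entropy on a spatial
grid, and returns from the grid to atoms. We instead compare $X_N$ with
its sum with an independent copy. That sum takes only $O(N^2\beta^N)$
values, while for $t\asymp\beta^N$ each of the $N$ added signs
contributes at least $c|\widehat\nu(t)|^4$ to its entropy. Hence
\[
 H_N\le N\log\beta-cN|\widehat\nu(t)|^4+2\log N+C.
\]
The count is Garsia's norm argument~\cite[Lemma~1.51]{Garsia62}.
Entropy increments under convolution are a familiar tool for random
walks~\cite{KV} and self-similar measures~\cite{Hochman}. An added
independent digit sum also appears in the proof
of~\cite[Theorem~A]{CFMZ3}, where it serves to bound the entropy rate
from below.

It remains to find frequencies with
$|\widehat\nu(t)|\ge(\log t)^{-o(1)}$. Their existence is known,
in a sharper form~\cite[Theorem~7.9]{CFMZ3}, and the mechanism we use
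is not new either. The multipliers $\prod_k(\beta^{L_k}-\beta^{-L_k})$,
their trace identity, and the reason their cosine factors do not vanish
are in~\cite[Section~5]{OpenAI}. The reciprocal differences
of~\cite{CFMZ1,CFMZ2} are an independent version of the same idea, and
multipliers with small conjugates on the unit circle go back to
Salem~\cite[Chapter~III]{Salem}. Each new factor roughly doubles
$-\log|\widehat\nu|$, but more than doubles the logarithm of the number
of scales over which the bound persists. From
\cite[Section~5]{CFMZ2} we also take the rate $5/2$ and the device of
spreading out Dirichlet denominators by a geometric factor.

In this half of the proof we simplify only the estimates. We follow the
distances from an orbit to the integers in the $\ell^2$ and
$\ell^\infty$ norms, for which the triangle inequality suffices, and we
prescribe all the $L_k$ at the outset. Compared with
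\cite[Sections~3--6]{CFMZ2}, this removes the classification of the
parameters, the explicit seeds, the localization and restoration of
orbits, the Taylor estimates for the action, and the induction that
couples return times to amplitudes.

Section~\ref{sec:entropy} contains the entropy and dimension bounds.
Section~\ref{sec:reflection} estimates the effect of one factor
$\beta^L-\beta^{-L}$, and Section~\ref{sec:returns} iterates that
estimate and proves Theorem~\ref{thm:main}.

From now on $\beta$ is a fixed quartic Salem number, and all constants
depend only on $\beta$. Its conjugates have product one, so
$\beta^{-1}\in\Z[\beta]$. For $\xi\in\Z[\beta]$, we write $\xi'$ and
$\xi''$ for its images under the embeddings $\beta\mapsto\beta^{-1}$
and $\beta\mapsto\zeta$. The distance from $x\in\R$ to $\Z$ is $\|x\|$.

\section{Entropy increments and Hausdorff dimension}\label{sec:entropy}

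We begin with the entropy gained from one sign. Pinsker's inequality
\cite[Lemma~11.6.1]{CT} states that probability vectors $P,Q$ on a
finite set satisfy
\[
 D(P\,\|\,Q):=\sum_xP(x)\log\frac{P(x)}{Q(x)}
 \ge\frac12\Bigl(\sum_x|P(x)-Q(x)|\Bigr)^2.
\]

\begin{lemma}\label{lem:sign}
Let $Y$ be a real random variable with finitely many values, and let
$\varepsilon$ be an independent fair sign. For all $u,v\in\R$,
\[
 H(Y+\varepsilon v)-H(Y)\ge\tfrac12\sin^2(uv)\,|\E e^{iuY}|^2.
\]
\end{lemma}

\begin{proof}
Put $Z=Y+\varepsilon v$. Let $P$ be the law of $(\varepsilon,Z)$ and
$Q$ the product of its marginals. Since
$H(\varepsilon,Z)=H(\varepsilon,Y)=H(\varepsilon)+H(Y)$,
\[
 D(P\,\|\,Q)=H(\varepsilon)+H(Z)-H(\varepsilon,Z)=H(Z)-H(Y).
\]
The function $(\sigma,z)\mapsto\sigma e^{iuz}$ on $\{-1,1\}\times\R$
has modulus one. Its mean is $i\sin(uv)\,\E e^{iuY}$ under $P$ and zero
under $Q$. Thus $\sum|P-Q|\ge|\sin(uv)\,\E e^{iuY}|$, and Pinsker's
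inequality gives the claim.
\end{proof}

\begin{proposition}\label{prop:entropy}
There are constants $c,C>0$ such that, whenever $N\ge1$ is an integer
and $\beta^{N-1}<t\le\beta^N$,
\[
 H_N\le N\log\beta-cN|\widehat\nu(t)|^4+2\log N+C.
\]
\end{proposition}

\begin{proof}
Take further independent fair signs $\tilde\varepsilon_j$ and set
\[
 Y_n=X_N+\sum_{j=0}^{n-1}\tilde\varepsilon_j\beta^{-j}
 \qquad(0\le n\le N).
\]
Write $t=\tau\beta^N$, so that $\beta^{-1}<\tau\le1$ and
$\widehat\nu(t)=\prod_{j\le N}\cos(\tau\beta^j)$. Omitting factors
cannot decrease the modulus of this product. Hence, for $0\le n<N$,
\begin{equation}\label{eq:subproducts}
 |\E e^{i\tau\beta^nY_n}|
 =\prod_{n-N<j\le n}|\cos(\tau\beta^j)|
  \prod_{0<j\le n}|\cos(\tau\beta^j)|
 \ge|\widehat\nu(t)|^2.
\end{equation}
Lemma~\ref{lem:sign}, with $u=\tau\beta^n$ and $v=\beta^{-n}$, gives
$H(Y_{n+1})-H(Y_n)\ge c|\widehat\nu(t)|^4$, where
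$c=\frac12\sin^2(\beta^{-1})$. Summing over $n$, we get
\begin{equation}\label{eq:gain}
 H(Y_N)\ge H_N+cN|\widehat\nu(t)|^4.
\end{equation}

Two distinct values of $Y_N$ differ by a nonzero algebraic integer
$\alpha=\sum_{j=0}^{N-1}d_j\beta^{-j}$, with integers $|d_j|\le4$.
Its norm is a nonzero integer, so
\[
 1\le|\alpha|\,|\alpha'|\,|\alpha''|^2
 \le|\alpha|\cdot4R\beta^N\cdot(4N)^2.
\]
As $|Y_N|\le2R$, it follows that $Y_N$ takes $O(N^2\beta^N)$ values.
Therefore $H(Y_N)\le N\log\beta+2\log N+C$, and \eqref{eq:gain}
finishes the proof.
\end{proof}

The passage from entropy to dimension is standard; compare
\cite[Lemma~2.3]{CFMZ2}. We recall the argument.

\begin{lemma}\label{lem:dimension}
For every $N\ge1$, we have $\dimH\nu\le H_N/(N\log\beta)$.
\end{lemma}

\begin{proof}
Write $W=\sum_{j\ge0}\beta^{-Nj}B_j$ with independent copies $B_j$ of
$X_N$, and let $p(x)=\Prob(X_N=x)$. Two such series with the same first
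$m$ terms differ by at most $r_m=2R\beta^{-Nm}$. By the strong law of
large numbers, almost surely
\[
 \nu([W-r_m,W+r_m])\ge p(B_0)\cdots p(B_{m-1})=e^{-mH_N+o(m)}.
\]
So $\nu$-almost every $x$ satisfies
$\liminf_{r\to0}\log\nu([x-r,x+r])/\log r\le d$, where
$d=H_N/(N\log\beta)$. For any finite measure, a Borel set on which this
lower limit is at most $d$ has Hausdorff dimension at most $d$
\cite[Proposition~2.3]{Falconer}.
\end{proof}

\section{Symmetric multipliers and their reflection}
\label{sec:reflection}

By \eqref{eq:product},
$|\widehat\nu(\pi x)|=\prod_{j\le0}\cos(\pi\|x\beta^j\|)$. We control
this product through
\[
 A(x)=\Bigl(\sum_{j\le0}\|x\beta^j\|^2\Bigr)^{1/2},
 \qquad M(x)=\sup_{j\in\Z}\|x\beta^j\|.
\]
Note that $A(x-y)\le A(x)+A(y)$ and $A(x)\le R|x|$. For $0<s<1/2$, the
function $-y^{-2}\log\cos(\pi y)$ is bounded on $(0,s]$ by some $C_s$.
Consequently,
\begin{equation}\label{eq:lower}
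 |\widehat\nu(\pi x)|\ge\exp\bigl(-C_sA(x)^2\bigr)
 \qquad\text{if }M(x)\le s.
\end{equation}

Call $\xi\in\Z[\beta]$ \emph{symmetric} if $\xi>0$ and $\xi'=\pm\xi$,
and put $\delta(\xi)=2|\xi''|$. The numbers $\beta^L-\beta^{-L}$, for
integers $L\ge1$, are symmetric, and so are their products. For
symmetric $\xi$, the trace of $\xi\beta^j$ is the integer
$\xi\beta^j\pm\xi\beta^{-j}+2\operatorname{Re}(\xi''\zeta^j)$.
This gives the reflection inequality
\begin{equation}\label{eq:reflection}
 \|\xi\beta^j\|\le\|\xi\beta^{-j}\|+\delta(\xi)\qquad(j\in\Z).
\end{equation}

\begin{lemma}\label{lem:step}
Let $\xi$ be symmetric, let $L\ge1$ be an integer, and put
$\xi^+=(\beta^L-\beta^{-L})\xi$. Then
\begin{align}
 A(\xi\beta^L)&\le\sqrt2\,A(\xi)+\delta(\xi)\sqrt L,
   \label{eq:shift}\\
 A(\xi^+)&\le\sqrt2\,A(\xi)+\delta(\xi)\sqrt L+R\xi\beta^{-L},
   \label{eq:A-step}\\
 M(\xi^+)&\le M(\xi)+\delta(\xi^+)+\xi\beta^{-L}.
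   \label{eq:M-step}
\end{align}
Moreover, $M(\xi)<1/2$ if $\delta(\xi)<1/2$.
\end{lemma}

\begin{proof}
By \eqref{eq:reflection}, for every $j\le L$,
\[
 \|\xi\beta^j\|\le\|\xi\beta^{-|j|}\|
   +\delta(\xi)\mathbf1_{\{1\le j\le L\}}.
\]
Taking $\ell^2$ norms over $j\le L$ proves \eqref{eq:shift}. Since
$\xi^+=\xi\beta^L-\xi\beta^{-L}$, \eqref{eq:A-step} follows.

The same identity gives $\|\xi^+\beta^j\|\le M(\xi)+\xi\beta^{-L}$ for
$j\le0$. Applying \eqref{eq:reflection} to $\xi^+$ covers $j>0$ at the
extra cost $\delta(\xi^+)$. This proves \eqref{eq:M-step}.

Finally, each $\xi\beta^j$ is an algebraic integer, so it does not lie
in $\Z+1/2$, and $\|\xi\beta^j\|<1/2$. These distances tend to zero as
$j\to-\infty$. By \eqref{eq:reflection}, their upper limit as
$j\to+\infty$ is at most $\delta(\xi)$. If $\delta(\xi)<1/2$, their
supremum is therefore below $1/2$.
\end{proof}

\section{Prescribed returns and the entropy deficit}\label{sec:returns}

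We now choose the exponents so that $\zeta^{L}-\zeta^{-L}$ is very
small. Degree four matters here, because it leaves only one angle to
approximate.

\begin{proposition}\label{prop:fourier}
Let $Q_k=\exp((5/2)^k)$. There is a constant $C_1$ such that, for every
large $k$, some $t_k$ satisfies
\[
 \log t_k\ge Q_k,\qquad|\widehat\nu(t_k)|\ge\exp(-C_12^k).
\]
\end{proposition}

\begin{proof}
Write $\zeta=e^{i\pi\theta}$. For $k\ge1$, let $q_k$ be the least
positive integer with $\|q_k\theta\|\le1/Q_k$. Then $q_k\le q_{k+1}$ by
minimality, and $q_k\le Q_k$ by Dirichlet's approximation theorem.
Hence the integers $L_k=3^kq_k$ satisfy
\begin{equation}\label{eq:returns}
 L_{k+1}\ge3L_k,\qquad L_k\le3^kQ_k,\qquad
 w_k:=|\zeta^{L_k}-\zeta^{-L_k}|\le\frac{2\pi\,3^k}{Q_k}.
\end{equation}

Pick $l$ with $w_l<1/4$ and put $\eta=\beta^{L_l}-\beta^{-L_l}$.
Then $\delta(\eta)<1/2$, so $M(\eta)<1/2$ by Lemma~\ref{lem:step}.
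The series below converges by \eqref{eq:returns}, so we can fix
$K\ge1$ with
\[
 s:=M(\eta)+\sum_{k>K}\bigl(w_k+\eta\beta^{-L_k/2}\bigr)<\frac12.
\]
For $k\ge K$, define
\[
 \xi_k=\eta\prod_{K<m\le k}(\beta^{L_m}-\beta^{-L_m}),\qquad
 \delta_k=\delta(\xi_k)=\delta(\eta)\prod_{K<m\le k}w_m.
\]

Let $k>K$. Every factor of $\delta_k$ is less than one, so
$\delta_k\le w_k$. Also $L_1+\dots+L_{k-1}\le L_k/2$, so
\begin{equation}\label{eq:tail}
 \xi_{k-1}\beta^{-L_k}\le\eta\beta^{-L_k/2}.
\end{equation}
Summing \eqref{eq:M-step} now shows that $M(\xi_k)\le s$ for all
$k\ge K$.

Next put $n_k=\lfloor3^{k+1}Q_{k+1}\rfloor\ge L_{k+1}$. Since
$\sum_{K<m\le k}(5/2)^m=\frac23(5/2)^{k+1}-O(1)$, the last bound in
\eqref{eq:returns} gives $\delta_k\le e^{O(k^2)}Q_{k+1}^{-2/3}$. Thus
\begin{equation}\label{eq:error}
 \delta_k\sqrt{n_k}\le e^{O(k^2)}Q_{k+1}^{-1/6}=O(1).
\end{equation}
Inserting \eqref{eq:tail} and \eqref{eq:error} into \eqref{eq:A-step},
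we obtain $A(\xi_{k+1})\le\sqrt2\,A(\xi_k)+O(1)$, and so
$A(\xi_k)=O(2^{k/2})$.

Let $x_k=\xi_k\beta^{n_k}$ and $t_k=\pi x_k$. Then
$M(x_k)=M(\xi_k)\le s$, and $A(x_k)=O(2^{k/2})$ by \eqref{eq:shift} and
\eqref{eq:error}. The bound for $\widehat\nu(t_k)$ follows from
\eqref{eq:lower}. Since $\xi_k\to\infty$, we also have
$\log t_k\ge n_k\log\beta\ge Q_k$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t_k$ from Proposition~\ref{prop:fourier} and let
$N=\lceil\log t_k/\log\beta\rceil$. Then $\log N\ge(5/2)^k-O(1)$,
whereas $-\log|\widehat\nu(t_k)|\le C_12^k$. Hence
$|\widehat\nu(t_k)|^4\ge N^{-1/2}$ for large $k$. By
Proposition~\ref{prop:entropy},
\[
 H_N\le N\log\beta-c\sqrt N+2\log N+C<N\log\beta
\]
once $k$ is large enough. Lemma~\ref{lem:dimension} gives
$\dimH\nu<1$.
\end{proof}

\begin{remark}\label{rem:bias}
Give the $\varepsilon_j$ any common bias, and keep the added signs
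$\tilde\varepsilon_j$ fair. Since $|\E e^{iu\varepsilon_j}|\ge|\cos u|$,
the equality in \eqref{eq:subproducts} becomes an inequality in the
required direction, with $\widehat\nu$ still the fair transform. Nothing
else in the proofs of Proposition~\ref{prop:entropy} and
Lemma~\ref{lem:dimension} changes. The same $N$ and the same dimension
bound therefore serve for every bias, which recovers
\cite[Theorem~B(i)]{CFMZ3}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CFMZ1}
G.~Cheng, X.~Fang, X.~Ma, and H.~Zhang,
\emph{Strict correlation-dimension drop for quartic Salem Bernoulli
convolutions}, preprint, arXiv:2610.09902.

\bibitem{CFMZ2}
G.~Cheng, X.~Fang, X.~Ma, and H.~Zhang,
\emph{Strict Hausdorff-dimension drop for quartic Salem Bernoulli
convolutions}, preprint, arXiv:2610.12072.

\bibitem{CFMZ3}
G.~Cheng, X.~Fang, X.~Ma, and H.~Zhang,
\emph{Dimension drop and entropy rigidity for Salem Bernoulli
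convolutions}, preprint, arXiv:2612.50719.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas,
\emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{Erdos}
P.~Erd\H{o}s,
\emph{On a family of symmetric Bernoulli convolutions},
Amer. J. Math. \textbf{61} (1939), 974--976.

\bibitem{Falconer}
K.~Falconer,
\emph{Techniques in Fractal Geometry}, Wiley, 1997.

\bibitem{Garsia62}
A.~M. Garsia,
\emph{Arithmetic properties of Bernoulli convolutions},
Trans. Amer. Math. Soc. \textbf{102} (1962), 409--432.

\bibitem{Garsia63}
A.~M. Garsia,
\emph{Entropy and singularity of infinite convolutions},
Pacific J. Math. \textbf{13} (1963), 1159--1169.

\bibitem{Hochman}
M.~Hochman,
\emph{On self-similar sets with overlaps and inverse theorems for
entropy}, Ann. of Math. (2) \textbf{180} (2014), 773--822.

\bibitem{KV}
V.~A. Kaimanovich and A.~M. Vershik,
\emph{Random walks on discrete groups: boundary and entropy},
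Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem{OpenAI}
OpenAI,
\emph{Arithmetic classification and non-Pisot singularity for Bernoulli
convolutions}, preprint, October 3, 2026,
\url{https://github.com/openai/math}.

\bibitem{Salem}
R.~Salem,
\emph{Algebraic Numbers and Fourier Analysis}, D.~C. Heath, 1963.

\end{thebibliography}

\end{document}
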